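\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The bosonic Colour-Flavour Transformation for all numbers of colours and flavours: Laguerre polynomials, boundary measures and weights of least order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit formulas for the bosonic colour-flavour transformation for $U(N)$, $O(N)$, $Sp(N)$, $SU(N)$ and $SO(N)$, with no restriction on the numbers of colours and flavours. In general the weight on the flavour side is a distribution rather than a measure. For the first three groups we find its least possible order for all parameter values, and we show that no deformation of the contour inside the product of two closed matrix balls lowers it. For $U(N)$ with $m>N$ flavours the least order is $N(m-N)$. The extension below the stable range by a boundary measure, known for the unitary group, exists for the orthogonal group but not for the symplectic group.
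\end{abstract}

\section{Introduction}\label{s1}

Let $X$ and $Y$ be complex $N\times m$ matrices, whose rows are labelled by colours and whose columns are labelled by flavours. A star denotes the Hermitian conjugate, and Haar measures have mass one. The bosonic Colour-Flavour Transformation (bCFT) is the identity
\begin{equation}\label{bcft}
\int_{U(N)}e^{\tr(Y^*UX+X^*U^*Y)}\,dU=\int_{Q^*Q\le I_m}e^{\tr(X^*XQ+Q^*Y^*Y)}\,d\rho(Q).
\end{equation}
Zirnbauer \cite{Z1,Z2} found it in the stable range $N\ge 2m$, where $\rho$ has a density proportional to $\det(I_m-Q^*Q)^{N-2m}$. Fyodorov and Khoruzhenko \cite{FK} extended it to $N\ge m$ by taking for $\rho$ the law of the $m\times m$ corner of a Haar unitary matrix.

For $m>N$ there is no such corner. Wei and Wettig \cite{WW}, who treated $SU(N)$ with $m\le N$, left the range $m>N$ open. For the orthogonal and symplectic groups the bCFT is established in the stable range, see \cite{WK,Z3}. In the review \cite{Z3} an extension similar to that of \cite{FK} is expected for both groups.

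The question is related to function theory on bounded symmetric domains, since a bCFT is an integral formula for one of the invariant inner products of Faraut and Kor\'anyi \cite{FaK1}. The parameters for which such an inner product, when non-degenerate, is given by a positive measure are known from the study of subnormal operators \cite{BM,MU}. For other parameters, formulas involving differential operators were obtained by Yan \cite{Yan} and by Arazy and Upmeier \cite{AU1,AU2}; the paper \cite{AU2}, which treats the degenerate (discrete Wallach) points, is the closest to ours. We owe to these works the boundary measures, the idea of shifting the parameter by a differential operator, and the idea of working on boundary faces of lower rank. As far as we know, the number of derivatives that such a formula must contain has not been determined.

Here we write the bCFT in closed form for all parameters, and we determine that number exactly. This is our main result, Theorem \ref{t2}. Fermionic flavours are not considered.

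Section \ref{s2} states the results. Section \ref{s3} derives the general formula. Section \ref{s4} constructs weights of least order, and Section \ref{s5} proves that their order cannot be lowered. Section \ref{s6} treats $SU(N)$ and $SO(N)$. An estimate for Riesz distributions is proved in the Appendix.

\section{An overview of the main results}\label{s2}

We begin with the continuation of (\ref{bcft}) to $m\ge N$. It reads
\begin{equation}\label{unit}
\int_{U(N)}e^{\tr(Y^*UX+X^*U^*Y)}\,dU=\int_{U(m)}e^{\tr(X^*XV+V^*Y^*Y)}\sum_{\mu}\frac{s_{\mu'}(I_{m-N})}{(N)_\mu}\,s_\mu(X^*XV)\,dV .
\end{equation}
Here $s_\mu$ is a Schur function, $\mu'$ is the conjugate partition, $(N)_\mu=\prod_i(N-i+1)_{\mu_i}$, and $\mu$ has at most $N$ rows and $m-N$ columns. For $N=1$ the sum is the Laguerre polynomial $L_{m-1}(-XVX^*)$. In general it has degree $N(m-N)$, and we shall see that this is optimal.

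To treat the three groups together, we attach to the field $X$ a colour-invariant matrix $M_X$ in a space $\cZ$ of complex matrices:
\[
\begin{array}{c|c|c|c|c|c|c}
G& X& M_X&\cZ& r&\theta&\alpha\\ \hline
U(N)&(X_1,X_2)\in\C^{N\times p}\times\C^{N\times q}&X_1^tX_2&p\times q&p&1&q\\
O(N)&\C^{N\times n}&\frac12X^tX&\text{symmetric}&n&\frac12&\frac{n+1}{2}\\
Sp(N)&\C^{2N\times n}&X^tJX&\text{skew}&\lfloor\frac n2\rfloor&2&2\lceil\frac n2\rceil-1
\end{array}
\]
In the first row $p\le q$ and $gX=(gX_1,\bar gX_2)$. In the last row $n\ge2$, and $Sp(N)\subset U(2N)$ preserves the standard skew form $J$. Let $\langle X,Y\rangle$ be the standard Hermitian product, linear in $X$, and put
\[
I_G(X,Y)=\int_Ge^{\langle gX,Y\rangle}dg,\qquad \nu=\theta N,\qquad \sigma=\nu-\alpha,\qquad k=\min(N,r).
\]
We write $\eta_j=1+(j-1)\theta$ and $(a)_\lambda=\prod_i(a-(i-1)\theta)_{\lambda_i}$, and $\ell(\lambda)$ is the length of $\lambda$.

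On $\cZ$ let $(A|B)=\tr AB^*$ and $h(A,B)=\det(I-AB^*)$; in the skew case take half the trace and the square root of the determinant. Let $D\subset\cZ$ be the open unit ball of the operator norm. The flavour group $H$, which is $U(p)\times U(q)$ or $U(n)$, acts by $Q\mapsto u_1Qu_2^t$ or $Q\mapsto uQu^t$; we write $u\cdot Q$. Polynomials on $\cZ$ split into inequivalent irreducible $H$-modules $\cP_\lambda$, $\ell(\lambda)\le r$. We denote by $K_\lambda(A,B)$ the reproducing kernel of $\cP_\lambda$ for the Fock inner product $\langle\cdot,\cdot\rangle_F$. In the unitary case $K_\lambda(A,B)=c_\lambda s_\lambda(AB^*)$, where $e^{\tr A}=\sum c_\lambda s_\lambda(A)$.

Let $e=e_1+\dots+e_r$, where $e_i$ is the $i$th diagonal matrix unit, or the $i$th diagonal block $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the skew case. Put $e^{(j)}=e_{j+1}+\dots+e_r$. The matrices that vanish in the rows and columns occupied by $e^{(j)}$ form a space $\cZ_j$ of the same type, with parameters $j,\theta,\alpha-(r-j)\theta$ and unit ball $D_j$. For $\tau$ in the Wallach set
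\[
\Sigma=\{0,\theta,\dots,(r-1)\theta\}\cup((r-1)\theta,\infty)
\]
define a probability measure $\rho_\tau$ on $\bar D$ as follows.
\begin{itemize}
\item If $\tau>(r-1)\theta$, it has a density on $D$ proportional to $h(Q,Q)^{\tau-\eta_r}$.
\item If $\tau=l\theta$ with $0\le l<r$, it is the law of $u\cdot(z+e^{(l)})$, where $u$ is Haar distributed and $z\in D_l$ is independent of $u$, with density proportional to $h(z,z)^{r\theta-\eta_l}$.
\end{itemize}

\begin{theorem}\label{t1}
Let $s\ge0$ be the least integer such that $\sigma+s\in\Sigma$. For all numbers of colours and flavours,
\begin{equation}\label{main}
I_G(X,Y)=\int e^{(M_X|Q)+(Q|M_Y)}\sum_{\ell(\mu)\le k,\ \mu_1\le s}\frac{(-s)_\mu}{(\nu)_\mu}K_\mu(-M_X,Q)\;d\rho_{\sigma+s}(Q).
\end{equation}
\end{theorem}

The polynomial in (\ref{main}) can be generated by differentiating the exponential in $\bar Q$. So (\ref{main}) is a bCFT whose weight is a distribution of order at most $ks$, independent of $X$ and $Y$. One may ask whether fewer derivatives would do, perhaps after making $Q$ and $Q^*$ independent variables.

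Call a distribution $T$ on $\cZ\times\cZ$, supported in $\bar D\times\bar D$, a \emph{flavour weight} if
\begin{equation}\label{weight}
I_G(X,Y)=T\big[e^{(Q|M_Y)+(M_X|W)}\big]\qquad\text{for all }X,Y.
\end{equation}
Call it \emph{standard} if $T[\Phi]$ is a distribution on $\cZ$ applied to $\Phi(Q,Q)$. Weights of order zero are complex measures.

\begin{theorem}\label{t2}
The least order of a flavour weight is the following number $\omega$, and it is attained by a standard weight.
\[
\begin{array}{lll}
U(N):&0,&N\ge q,\\
&\min(N,p)\,(q-N),&N<q;\\[1ex]
O(N):&0,&N>n,\\
&\frac12N(n+1-N),&N\le n,\ n-N\text{ odd},\\
&\max\big\{\frac12(N-1)(n+2-N),\ \lfloor\frac12N(n+1-N)\rfloor+1\big\},&N\le n,\ n-N\text{ even};\\[1ex]
Sp(N):&0,&N\ge n-1,\\
&n-1-N,&\frac n2\le N<n-1,\\
&N\big(2\lceil\frac n2\rceil-1-2N\big),&N<\frac n2.
\end{array}
\]
A positive measure on $\cZ$, with any support, satisfies (\ref{weight}) with $W=Q$ for some choice of the measure if and only if $\omega=0$. If $N\ge r$, the standard weight is unique.
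\end{theorem}

Thus the range $N\ge m$ of \cite{FK} is exactly the range in which a measure exists. For $O(N)$, boundary measures extend the stable range $N\ge2n+1$ down to $N\ge n+1$, as expected in \cite{Z3}. For $Sp(N)$ the stable range is $N\ge n-1$, and below it there is no measure at all, not even a complex one on a deformed contour in $\bar D\times\bar D$. For $N\ge r$, the assertion about \emph{positive} measures can also be read off from the subnormality results in \cite{BM,MU}.

It helps to sort the cases. We have $s=0$ exactly when $\omega=0$. Otherwise $\sigma+s=l\theta$ for an integer $l$, and one of the following holds.
\begin{itemize}
\item[(a)] $l=0$ and $\omega=ks$. This covers $U(N)$, $O(N)$ with $n-N$ odd, and $Sp(N)$ with $N<n/2$.
\item[(b)] $G=Sp(N)$ and $n/2\le N<n-1$. Here $s=1$, $k=r$, $1\le l<k$ and $\omega=k-l$.
\item[(c)] $G=O(N)$ and $n-N\ge0$ is even. Here $l=1$, $k=N$, $s=(n-N+2)/2$ and $\omega=\max\{s(k-1),\lfloor k(s-\frac12)\rfloor+1\}$.
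\end{itemize}
In case (a), formula (\ref{main}) displays the optimal order. In cases (b) and (c) the number $d=(r-k)\theta$ is an integer, and an optimal weight is
\begin{equation}\label{opt}
T[\Phi]=\text{const.}\ \cR_\sigma\Big[z\mapsto F(z)\int_H\Phi\big(u\cdot(z+e^{(k)})\big)\,du\Big],\qquad
F(z)=\sum_{\ell(\mu)\le k}\frac{(-d)_\mu(\nu-r\theta)_\mu}{(\alpha-d)_\mu}K_\mu(z,z).
\end{equation}
Here $F$ is a polynomial, and $\cR_\sigma$ is the analytic continuation in $\sigma$ of the density $h(z,z)^{\sigma-\eta_k}/\Gamma_k(\sigma)$ on $D_k$. The function $\Gamma_k$ is defined in Section \ref{s3}.

Finally, let $\mathcal I_a$ be the right-hand side of (\ref{main}) with $\nu$ replaced by $a$, where $\sigma$ and $s$ are recomputed and $k$ is unchanged.

\begin{theorem}\label{t3}
For all numbers of colours and flavours,
\begin{align*}
I_{SU(N)}&=\mathcal I_N+\sum_{b=1}^\infty\Big(\prod_{i=0}^{N-1}\frac{i!}{(i+b)!}\Big)\big[\det(X_1Y_1^*)^b+\det(X_2Y_2^*)^b\big]\,\mathcal I_{N+b},\\
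I_{SO(N)}&=\mathcal I_{N/2}+\frac{\det(XY^*)}{N!}\,\mathcal I_{N/2+1}.
\end{align*}
\end{theorem}

Every integral here is an absolutely convergent integral against a probability measure. This settles the range left open in \cite{WW}.

\section{bCFT from a moment problem}\label{s3}

We first list the classical facts that we use. They can be found in \cite{FaK1}, in Chapters VII, XI, XII, XIV and XV of \cite{FaK2}, and in \cite{Loos}. To begin with,
\begin{equation}\label{fk}
e^{(A|B)}=\sum_\lambda K_\lambda(A,B),\qquad h(A,B)^{-a}=\sum_\lambda(a)_\lambda K_\lambda(A,B),\qquad K_\lambda(e,e)=\frac{\dim\cP_\lambda}{(\alpha)_\lambda},
\end{equation}
where $A,B\in D$ in the second formula.

Let $V_j$ be the space of Hermitian $j\times j$ matrices over the reals, complex numbers or quaternions, for $\theta=\frac12,1,2$ respectively. Its dimension is $j\eta_j$. Let $L_j$ be the corresponding unitary group, acting by conjugation. On $V_j$, $\det$ and $\tr$ mean the product and the sum of the $j$ eigenvalues. The complexification $V_r^\C$ is embedded in $\cZ$, preserving the operator norm, so that the identity matrix $1$ becomes $e$. Let $\pi$ be the orthogonal projection onto it.

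Every $Q\in\cZ$ can be written as $u\cdot x^{1/2}$ with $x\ge0$ in $V_r$. In these coordinates $h(Q,Q)=\det(1-x)$, and Lebesgue measure is proportional to $\det x^{\alpha-\eta_r}dx\,du$. The map $(u,w)\mapsto u\cdot w$ is a submersion on $H\times\{w>0\}$, and $H\cdot e$ is the Shilov boundary of $D$. Also
\begin{equation}\label{kern}
K_\lambda(Q,w)=K_\lambda(w^{1/2}\pi(Q)w^{1/2},e)\quad(w>0),\qquad K_\lambda(Q,Q)=K_\lambda(x,e).
\end{equation}

Let $\varphi^{(j)}_\lambda$ be the $L_j$-average of $\prod_i\Delta_i^{\lambda_i-\lambda_{i+1}}$, where $\Delta_i$ are the leading principal minors on $V_j$. These polynomials form a basis of the $L_j$-invariant ones, and $K_\lambda(x,e)=K_\lambda(e,e)\varphi_\lambda^{(r)}(x)$. They are Jack polynomials of the eigenvalues, and \cite[VI.10]{Mac}
\begin{equation}\label{stab}
\varphi_\lambda^{(r)}(y\oplus0)=\frac{(j\theta)_\lambda}{(r\theta)_\lambda}\varphi_\lambda^{(j)}(y),\qquad y\in V_j,
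\end{equation}
where the right-hand side is zero if $\ell(\lambda)>j$.

Put $\Gamma_j(a)=(2\pi)^{j(j-1)\theta/2}\prod_{i=1}^j\Gamma(a-(i-1)\theta)$. For $f\in\cP_\lambda(V_j^\C)$ and integer $i\ge0$,
\begin{align}
\int_{0<x<1}f(x)\det x^{a-\eta_j}\det(1-x)^{b-\eta_j}dx&=\frac{\Gamma_j(a)\Gamma_j(b)}{\Gamma_j(a+b)}\frac{(a)_\lambda}{(a+b)_\lambda}f(1),\label{beta}\\
\det(\partial)^i\big[\det x^{a+i-\eta_j}f(x)\big]&=\frac{\Gamma_j(a+i)(a+i)_\lambda}{\Gamma_j(a)(a)_\lambda}\det x^{a-\eta_j}f(x),\label{cap}
\end{align}
where $\re a,\re b>(j-1)\theta$. The normalised weight in (\ref{beta}) is the beta law with parameters $(a,b)$. Hypergeometric series, such as ${}_1F_1(a;c;x)=\sum\frac{(a)_\lambda}{(c)_\lambda}K_\lambda(x,e)$, satisfy the identities of Kummer and Euler:
\begin{equation}\label{ke}
\begin{split}
{}_1F_1(a;c;x)&=e^{\tr x}\,{}_1F_1(c-a;c;-x),\\
{}_2F_1(a,b;c;x)&=\det(1-x)^{c-a-b}\,{}_2F_1(c-a,c-b;c;x).
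\end{split}
\end{equation}

Lastly, the Riesz distribution $R^{(j)}_a$ on $V_j$ is the continuation of the density $\det y^{a-\eta_j}/\Gamma_j(a)$ on $y>0$. It is entire in $a$, tempered, and supported in $y\ge0$. Its Laplace transform is $\det\xi^{-a}$, and $R^{(j)}_{-i}=\det(\partial)^i\delta_0$.

\medskip
We now expand the colour integral; this step is classical. For the standard Gaussian measure $\gamma$ and small $A,B\in\cZ$, Gaussian integration gives
\[
\int e^{(M_X|A)+(B|M_X)}d\gamma(X)=h(B,A)^{-\nu}.
\]
By (\ref{fk}), the map $f\mapsto f(M_X)$ therefore keeps the spaces $\cP_\lambda$ orthogonal and multiplies the Fock product on $\cP_\lambda$ by $(\nu)_\lambda$. This factor is positive for $\ell(\lambda)\le k$ and zero otherwise. In particular
\begin{equation}\label{van}
K_\lambda(M_X,\cdot)=0\qquad\text{for }\ell(\lambda)>k .
\end{equation}
By the first fundamental theorem of invariant theory \cite{Weyl}, the image of the map consists of all $G$-invariant polynomials. Since $I_G$ is the kernel of the orthogonal projection onto the invariants,
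\begin{equation}\label{ser}
I_G(X,Y)=\sum_{\ell(\lambda)\le k}\frac{K_\lambda(M_X,M_Y)}{(\nu)_\lambda}.
\end{equation}

For any $1\le k\le r$ and $\nu>(k-1)\theta$, say that $T$ \emph{represents} $(\nu,k)$ if
\begin{equation}\label{rep}
T\big[f(Q)\overline{g(W)}\big]=\frac{\langle f,g\rangle_F}{(\nu)_\lambda}\qquad(f\in\cP_\lambda,\ g\in\cP_\mu,\ \ell(\lambda),\ell(\mu)\le k).
\end{equation}
The polynomials $(\,\cdot\,|M_Y)^j$ lie in $\bigoplus_{\ell(\lambda)\le k}\cP_\lambda$ by (\ref{van}). They span this space, because $f\mapsto f(M_Y)$ is injective on it. Comparing homogeneous terms in (\ref{weight}) and (\ref{ser}), we see that the flavour weights are exactly the distributions on $\bar D\times\bar D$ that represent $(\theta N,\min(N,r))$. If $N\ge r$, then (\ref{rep}) fixes all moments of a standard weight. This proves the uniqueness in Theorem \ref{t2}.

Next we reduce (\ref{rep}) to $k\times k$ matrices. For a polynomial $f$ on $V_k^\C$, let $f^\natural(x)$ be the average over $v\in L_r$ of the value of $f$ at the top left $k\times k$ corner of $vxv^*$. By the definition of $\varphi_\lambda$ we have $(\varphi_\lambda^{(k)})^\natural=\varphi_\lambda^{(r)}$. As $f^\natural$ depends only on the $L_k$-average of $f$, it follows that $f^\natural=\sum_{\ell(\lambda)\le k}a_\lambda\varphi^{(r)}_\lambda$. Put
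\[
f^\sharp(Q,W)=\sum_\lambda a_\lambda\frac{K_\lambda(Q,W)}{K_\lambda(e,e)},\qquad\text{so that}\quad f^\sharp(Q,Q)=f^\natural(x).
\]
With $\sigma=\nu-\alpha$, define a functional on polynomials by $\beta_\sigma[f]=f(1)(\alpha)_\lambda/(\nu)_\lambda$ for $f\in\cP_\lambda(V_k^\C)$. For $\sigma>(k-1)\theta$ it is the beta law with parameters $(\alpha,\sigma)$. By the symmetry of that law and rationality in $\sigma$, we always have $\beta_\sigma[\varphi_\lambda^{(k)}(1-x)]=(\sigma)_\lambda/(\nu)_\lambda$.

\begin{lemma}\label{l1}
If $T$ represents $(\nu,k)$, then $T[f^\sharp]=\beta_\sigma[f]$ for all polynomials $f$. Conversely, an $H$-invariant, compactly supported distribution $T$ on $\cZ$ represents $(\nu,k)$, with $W=Q$, if
\begin{equation}\label{crit}
T\big[\varphi_\lambda^{(r)}(1-x)\big]=(\sigma)_\lambda/(\nu)_\lambda\qquad\text{for }\ell(\lambda)\le k .
\end{equation}
\end{lemma}

\begin{proof}
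Summing (\ref{rep}) over an orthonormal basis gives $T[K_\lambda]=\dim\cP_\lambda/(\nu)_\lambda$. By (\ref{fk}), this is equivalent to the first claim. For invariant $T$, Schur's lemma shows that these traces imply (\ref{rep}). Finally, $\natural$ commutes with $x\mapsto1-x$, so (\ref{crit}) says that $T[f^\sharp]=\beta_\sigma[f]$ for $f=\varphi_\lambda^{(k)}(1-x)$. These $f$ span the invariant polynomials.
\end{proof}

The measure $\rho_\tau$ represents $(\alpha+\tau,r)$. Indeed, for $\tau>(r-1)\theta$ the matrix $1-x$ has the beta law with parameters $(\tau,\alpha)$, which gives (\ref{crit}). For $\tau=l\theta$ with $l<r$ we have $1-x=y\oplus0$, where $y\in V_l$ has the beta law with parameters $(r\theta,\alpha-(r-l)\theta)$. By (\ref{beta}) and (\ref{stab}), the mean of $\varphi_\lambda^{(r)}(1-x)$ is then $(l\theta)_\lambda/(\alpha+l\theta)_\lambda$, which is again (\ref{crit}).

\begin{proof}[Proof of Theorem \ref{t1}]
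For generic $a$, Kummer's identity and (\ref{kern}) give
\[
\sum_\lambda\frac{(a+s)_\lambda}{(a)_\lambda}K_\lambda(A,Q)=e^{(A|Q)}\sum_\mu\frac{(-s)_\mu}{(a)_\mu}K_\mu(-A,Q)
\]
when $A=Q$. Both sides are holomorphic in $A$ and antiholomorphic in $Q$, so the identity holds for all $A,Q$.

Take $A=M_X$. By (\ref{van}) only partitions of length at most $k$ remain, and so the identity extends, degree by degree, to every $a>(k-1)\theta$. The terms with $\mu_1>s$ vanish. Multiply by $e^{(Q|M_Y)}$ and integrate against $\rho_{a+s-\alpha}$, which represents $(a+s,r)$. The series converge uniformly on $\bar D$, and we obtain
\begin{equation}\label{Ia}
\mathcal I_a=\sum_{\ell(\lambda)\le k}\frac{K_\lambda(M_X,M_Y)}{(a)_\lambda},\qquad a>(k-1)\theta .
\end{equation}
For $a=\nu$ this is (\ref{ser}).
\end{proof}

Formula (\ref{unit}) is the case $p=q=m$, with fields $(X,\bar X)$ and $(Y,\bar Y)$ and with $V=\bar Q$. One uses the hook-content formula in the form $(-1)^{|\mu|}(-s)_\mu c_\mu=s_{\mu'}(I_s)$.

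\section{Weights of least order and Riesz distributions}\label{s4}

Theorem \ref{t1} provides a standard weight of order at most $\omega$ when $s=0$ and in case (a). We now show that (\ref{opt}) does so in cases (b) and (c). Throughout this section $\eta=\eta_k$.

\paragraph{The order.} We first compare $\cR_\sigma$ with $R^{(k)}_\sigma$. Let $\mathcal O\subset\cZ_k$ be the open set of matrices of maximal rank, and let $H_k$ be the flavour group of $\cZ_k$. If $\Phi$ has compact support in $\mathcal O$ and $\re\sigma$ is large, polar coordinates give
\[
\cR_\sigma[\Phi]=\text{const.}\ R_\sigma^{(k)}\Big[y\mapsto\det(1-y)^{\alpha-d-\eta}\int_{H_k}\Phi\big(u\cdot(1-y)^{1/2}\big)du\Big].
\]
The function in brackets is smooth and has compact support in $\{y<1\}$. Hence $\cR_\sigma$ is entire on $\mathcal O$, and its order there is at most that of $R_\sigma^{(k)}$.

Any point of $\bar D_k$ is moved into $\mathcal O$ by some holomorphic automorphism $g$ of $D_k$. It suffices to rotate the point to a non-negative diagonal matrix and then replace its entries $t$ by $(t+c)/(1+ct)$, with $0<c<1$. Such a $g$ extends to a diffeomorphism between neighbourhoods of $\bar D_k$, and it multiplies $h(z,z)$ by a smooth positive function. A partition of unity now shows that $\cR_\sigma$ is entire on $\cZ_k$, with order at most that of $R_\sigma^{(k)}$. By the Appendix, this order is at most $\omega$. So the same is true of (\ref{opt}).

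\paragraph{The moments.} The distribution (\ref{opt}) is $H$-invariant, so it remains to check (\ref{crit}). For the moment let $\alpha$ and $\sigma$ be large free parameters, with $\nu=\alpha+\sigma$. In the polar coordinate $x\in V_k$ of $z$ we have $F={}_2F_1(-d,\nu-r\theta;\alpha-d;x)$.

Expand $\det(1-x)^{\sigma-k\theta}$ by (\ref{fk}), apply (\ref{cap}) to each term, and use Euler's identity with $d+k\theta=r\theta$. This gives the Rodrigues formula
\begin{align*}
\det(\partial)^d\big[\det x^{\alpha-\eta}\det(1-x)^{\sigma-k\theta}\big]
&=\frac{\Gamma_k(\alpha)}{\Gamma_k(\alpha-d)}\det x^{\alpha-d-\eta}\,{}_2F_1(k\theta-\sigma,\alpha;\alpha-d;x)\\
&=\frac{\Gamma_k(\alpha)}{\Gamma_k(\alpha-d)}\det x^{\alpha-d-\eta}\det(1-x)^{\sigma-r\theta}F .
\end{align*}
Insert it into
\[
J_\lambda=\frac1{\Gamma_k(\sigma)}\int_{0<x<1}\varphi_\lambda^{(k)}(1-x)\,F\,\det x^{\alpha-d-\eta}\det(1-x)^{\sigma-\eta}dx
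\]
and integrate by parts. There are no boundary terms, since $\alpha$ and $\sigma$ are large. With $y=1-x$, the operator $\det(\partial_y)^d$ now acts on $\det y^{r\theta-\eta}\varphi^{(k)}_\lambda(y)$. Formulas (\ref{cap}) and (\ref{beta}) yield
\begin{equation}\label{J}
J_\lambda=\frac{\Gamma_k(\alpha-d)\Gamma_k(r\theta)}{\Gamma_k(k\theta)\Gamma_k(\nu)}\cdot\frac{(r\theta)_\lambda(\sigma)_\lambda}{(k\theta)_\lambda(\nu)_\lambda}.
\end{equation}

Both sides are holomorphic in $\alpha$ for $\re\alpha-d>(k-1)\theta$, so (\ref{J}) holds for the actual value of $\alpha$. For that value, $J_\lambda$ is a fixed multiple of $\cR_\sigma[F\varphi_\lambda^{(k)}(1-x)]$, and we may continue in $\sigma$ to its actual value. There $\nu>(k-1)\theta$, so $J_0\neq0$, and we choose the constant in (\ref{opt}) to make $T[1]=1$. By (\ref{stab}),
\[
T\big[\varphi_\lambda^{(r)}(1-x)\big]=\frac{(k\theta)_\lambda}{(r\theta)_\lambda}\frac{J_\lambda}{J_0}=\frac{(\sigma)_\lambda}{(\nu)_\lambda},\qquad\ell(\lambda)\le k .
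\]
By Lemma \ref{l1}, $T$ is a flavour weight.

\section{Deformed contours and the lower bound}\label{s5}

Assume $s\ge1$, and let $T$ be any flavour weight, of order at most $\kappa$. We prove that $\kappa\ge\omega$. Let $B$ be the open unit ball of the operator norm in $V_k^\C$. Write $\|f\|_j$ for the supremum over $B$ of the derivatives of $f$ of order at most $j$.

\begin{lemma}\label{l2}
There is a constant $C$ such that $|\beta_\sigma[f]|\le C\|f\|_\kappa$ for all polynomials $f$.
\end{lemma}

\begin{proof}
The set $\bar D\times\bar D$ is compact and convex. Hence $|T[f^\sharp]|$ is at most a constant times the supremum on this set of the derivatives of $f^\sharp$ of order at most $\kappa$ \cite[Theorem 2.3.10]{Ho}. These derivatives are antiholomorphic in $W$, so it suffices to bound them for $W\in H\cdot e$. By $H$-invariance of $f^\sharp$, we may take $W=e$.

Near $e$ write $W=u\cdot w$, where $u\in H$ and $w>0$ depend smoothly on $W$ and equal the identity at $W=e$. By (\ref{kern}),
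\[
f^\sharp(Q,W)=f^\natural\big(w^{1/2}\pi(u^{-1}\cdot Q)w^{1/2}\big).
\]
At $W=e$ the argument is $\pi(Q)$, which has norm at most one. Unitary conjugation and passing to a corner do not increase the norm. The chain rule therefore bounds the derivatives by $C\|f\|_\kappa$, and Lemma \ref{l1} finishes the proof.
\end{proof}

We need this inequality for some functions that are not polynomials. Fix an integer $i$ with $\sigma+i>(k-1)\theta$. By (\ref{cap}), the differential operator
\[
\mathcal D=\frac{\Gamma_k(\nu)}{\Gamma_k(\nu+i)}\det x^{\eta_k-\nu}\circ\det(\partial)^i\circ\det x^{\nu+i-\eta_k}
\]
acts on $\cP_\lambda$ as the scalar $(\nu+i)_\lambda/(\nu)_\lambda$. It preserves polynomials, so its coefficients are polynomials in $x$. They are holomorphic in $\nu$ for $\re\nu>(k-1)\theta$. Moreover $\beta_\sigma=\beta_{\sigma+i}\circ\mathcal D$, and $\beta_{\sigma+i}$ is a convergent integral.

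Thus $\beta_\sigma$ is a distribution on $V_k$ of order at most $ki$, supported in $0\le x\le1$. It is holomorphic in $\sigma$ on a right half-plane containing the actual value. Put $j=\max(ki,\kappa)$. Let $\mathcal A$ be the space of holomorphic functions on $B$ whose derivatives of order at most $j$ extend continuously to $\bar B$. Polynomials are dense in $\mathcal A$, by dilation and Taylor expansion, so Lemma \ref{l2} holds for all $f\in\mathcal A$.

\paragraph{First bound: $\kappa\ge s(k-l)$.} We may assume $l<k$. Split $y=1-x$ into blocks of sizes $l$ and $k-l$, and let $w=y_{22}-y_{21}y_{11}^{-1}y_{12}$. For large integers $t$ consider
\[
f_t=\det(y_{11})^{c}\,\det(1-w)^t,\qquad c=2j+1 .
\]
For $l=0$ this is $\det x^t$. If $x\in B$, then $y_{11}$ is invertible and $\|1-w\|\le1$. To see the latter, take a vector $v_2$ and put $v_1=(1-x_{11})^{-1}x_{12}v_2$. Then $x$ maps $(v_1,v_2)$ to $(v_1,(1-w)v_2)$, so $\|(1-w)v_2\|\le\|v_2\|$.

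A derivative of $w$ of order $a\ge1$ is $O(|\det y_{11}|^{-2a})$ on $B$. Hence a derivative of $f_t$ of order $a\le j$ is $O(t^a|\det y_{11}|^{c-2a})$. It follows that $f_t\in\mathcal A$ and $\|f_t\|_\kappa=O(t^\kappa)$.

To compute $\beta_\sigma[f_t]$, first let $\sigma$ be large, and substitute $y_{12}=(y_{11}(1-y_{11}))^{1/2}v\,(1-w)^{1/2}$. Then
\[
\det y=\det y_{11}\det w,\qquad\det(1-y)=\det(1-y_{11})\det(1-w)\det(1-v^*v),
\]
and the Jacobian is $\det(y_{11}(1-y_{11}))^{(k-l)\theta}\det(1-w)^{l\theta}$. So $y_{11}$ and $w$ are independent, with beta laws of parameters $(\sigma,\alpha)$ and $(\sigma-l\theta,\alpha)$. By (\ref{beta}),
\[
\beta_\sigma[f_t]=\frac{(\sigma)_{(c^l)}}{(\nu)_{(c^l)}}\cdot\frac{(\alpha)_{(t^{k-l})}}{(\nu-l\theta)_{(t^{k-l})}},
\]
where $(c^l)$ is the partition with $l$ parts equal to $c$. This formula continues analytically to $\sigma=l\theta-s$.

At that value the first factor is not zero. It is $1$ in case (a), positive in case (b), and in case (c) its numerator is $(\frac12-s)_c$. Since $\nu-l\theta=\alpha-s$, the second factor is asymptotic to a positive multiple of $t^{s(k-l)}$. Lemma \ref{l2} gives $\kappa\ge s(k-l)$, which settles cases (a) and (b).

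\paragraph{Second bound: $\kappa>k(s-\frac12)$ in case (c).} Here $\sigma=\frac12-s$. Suppose that $\kappa\le-k\sigma$. By Lemma \ref{l2} and the Hahn--Banach theorem, there are complex measures $\mu_{\mathbf a}$ on $\bar B$ such that
\[
\beta_\sigma[f]=\sum_{|\mathbf a|\le\kappa}\int\partial^{\mathbf a}f\,d\mu_{\mathbf a},\qquad f\in\mathcal A .
\]
Take $g_t(x)=e^{-t\tr\xi(1-x)}$, with $\xi>0$ in $V_k$. On $\bar B$ we have $\re\tr\xi(1-x)\ge0$, with equality only at $x=1$. By dominated convergence, $t^{k\sigma}\beta_\sigma[g_t]$ tends to a polynomial in $\xi$, possibly zero, as $t\to\infty$. Only the atoms of the $\mu_{\mathbf a}$ at $x=1$ contribute to it.

On the other hand, analytic continuation shows that on $\{y<1\}$, with $y=1-x$,
\[
\beta_\sigma=\frac{\Gamma_k(\nu)}{\Gamma_k(\alpha)}\det(1-y)^{\alpha-\eta_k}R_\sigma^{(k)}(y).
\]
Let $\chi$ be a smooth cut-off, equal to one near $y=0$ and supported in $\|y\|<\frac12$. Since $\beta_\sigma$ is supported in $y\ge0$, the term $\beta_\sigma[(1-\chi)g_t]$ is exponentially small. By homogeneity and temperedness of $R_\sigma^{(k)}$,
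\[
t^{k\sigma}\beta_\sigma[\chi g_t]=\frac{\Gamma_k(\nu)}{\Gamma_k(\alpha)}R_\sigma^{(k)}\big[\chi(y/t)\det(1-y/t)^{\alpha-\eta_k}e^{-\tr\xi y}\big]\longrightarrow\frac{\Gamma_k(\nu)}{\Gamma_k(\alpha)}\det\xi^{\,s-1/2}.
\]
This limit is not a polynomial, and we have a contradiction. Hence $\kappa\ge\omega$ in all cases.

\paragraph{Positive measures.} Let $\mu$ be a positive measure on $\cZ$ satisfying (\ref{weight}) with $W=Q$. For $A\in H\cdot e_1$ and $t>0$ there is a field $X$ with $M_X=tA$ and $\langle X,X\rangle=2t$; it uses one colour, or one symplectic pair of colours. Then
\[
\int e^{2t\re(Q|A)}d\mu(Q)=I_G(X,X)\le e^{2t}.
\]
Letting $t\to\infty$ shows that $\re(Q|A)\le1$ on the support of $\mu$. The supremum of $\re(Q|A)$ over such $A$ is $\|Q\|$. So $\mu$ is a flavour weight of order zero, and $\omega=0$. Conversely, if $\omega=0$ then $s=0$, and Theorem \ref{t1} provides the measure $\rho_\sigma$. This completes the proof of Theorem \ref{t2}.

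\medskip
We finish with a remark on the support condition. On the enlarged set $(1+\varepsilon)(\bar D\times\bar D)$, $0<\varepsilon<1$, Cauchy's estimates and the Hahn--Banach theorem replace the optimal weight by a complex measure of total variation $O(\varepsilon^{-\omega})$. In case (a), and so for $U(N)$ with $N<q$, this exponent is sharp. Indeed, for $f=\det x^t$ the proof of Lemma \ref{l2} and homogeneity give $|f^\sharp|\le(1+\varepsilon)^{2kt}$ on that set. Since $\beta_\sigma[f]$ grows like $t^\omega$, the choice $t=\lceil1/\varepsilon\rceil$ shows that every such measure has total variation at least $\text{const.}\,\varepsilon^{-\omega}$.

\section{The special unitary and special orthogonal groups}\label{s6}

We prove Theorem \ref{t3}. For $SU(N)$ put $A=X_1Y_1^*$ and $A'=(X_2Y_2^*)^t$. Fourier expansion in the variable $\det g$ gives the absolutely convergent series
\[
I_{SU(N)}=\sum_{b\in\mathbb Z}\int_{U(N)}\det g^{-b}\,e^{\tr(gA+g^*A')}dg .
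\]
Let $b\ge0$. Expanding both exponentials in Schur functions and using orthogonality, we find that the $b$th term is
\[
\det A^b\sum_{\ell(\lambda)\le N}\frac{c_{\lambda+(b^N)}\,c_\lambda}{s_\lambda(I_N)}\,s_\lambda(AA').
\]
With $m_i=\lambda_i+N-i$ we have $c_\lambda=\prod_{i<j}(m_i-m_j)/\prod_im_i!$ and $s_\lambda(I_N)=c_\lambda(N)_\lambda$. Therefore
\[
\frac{c_{\lambda+(b^N)}}{s_\lambda(I_N)}=\frac1{(N+b)_\lambda}\prod_{i=0}^{N-1}\frac{i!}{(i+b)!}.
\]
The matrices $AA'$ and $M_XM_Y^*$ have the same non-zero eigenvalues, so $c_\lambda s_\lambda(AA')=K_\lambda(M_X,M_Y)$. Now apply (\ref{Ia}). For negative $b$ the roles of $A$ and $A'$ are exchanged.

For $SO(N)$ we have $\int_{SO(N)}=\int_{O(N)}(1+\det g)$. In view of (\ref{Ia}), it remains to show that
\begin{equation}\label{so}
\int_{O(N)}\det g\;e^{\langle gX,Y\rangle}dg=\frac{\det(XY^*)}{N!}\sum_{\ell(\lambda)\le k}\frac{K_\lambda(M_X,M_Y)}{(\nu+1)_\lambda}.
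\end{equation}
The kernel $K_\lambda(M_X,M_Y)$ is a zonal polynomial in the non-zero eigenvalues of $M_XM_Y^*$, which are those of $\frac14(XY^*)(XY^*)^t$. So both sides of (\ref{so}) depend only on $XY^*$, and we may take $n=N$.

The left-hand side is then the kernel of the projection onto the polynomials $\det X\,f(M_X)$ \cite{Weyl}. If $f\in\cP_\lambda$, then $f(M_X)$ is of type $2\lambda$ as a polynomial on $\C^{N\times N}$. By (\ref{cap}) for complex matrices, the operator $\det(\partial)\circ\det X$ multiplies it by
\[
\prod_{i=1}^N(2\lambda_i+N-i+1)=N!\,\frac{(\nu+1)_\lambda}{(\nu)_\lambda}.
\]
Since $\det(\partial)$ is adjoint to multiplication by $\det X$, the map $f\mapsto\det X\,f(M_X)$ keeps the $\cP_\lambda$ orthogonal and multiplies the Fock product by $N!\,(\nu+1)_\lambda$. This proves (\ref{so}).

\appendix
\section{Appendix}

We show, by a standard dyadic argument, that in cases (b) and (c) the distribution $R^{(k)}_\sigma$ has order at most $\omega$. Put $\sigma_j=\sigma-(k-j)\theta$. We prove the bound for $R=R^{(j)}_{\sigma_j}$ by induction on $j$, from $j=k-l$ to $j=k$.

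For $j=k-l$ we have $\sigma_j=-s$ and $R=\det(\partial)^s\delta_0$, whose order is $s(k-l)\le\omega$. If $k=l$, the space $V_0$ is a point and there is nothing to prove.

Let $j>k-l$. Where the scalar entry $y_{11}$ is positive, use the coordinates $y_{11}$, $y_{12}$ and $w=y_{22}-y_{21}y_{12}/y_{11}$. Since $\det y=y_{11}\det w$, we have there
\[
R_a^{(j)}=\text{const.}\ \frac{y_{11}^{a-\eta_j}}{\Gamma(a)}\,dy_{11}\,dy_{12}\otimes R^{(j-1)}_{a-\theta}(w),
\]
first for large $a$ and then for all $a$ by continuation. Every non-zero $y\ge0$ is $L_j$-conjugate to a point of this region. By the induction hypothesis, $R$ has order at most $\omega$ away from the origin.

Next, $\omega+j\sigma_j>0$. In case (b) this holds because $\sigma_j\ge1$. In case (c) we have $j=k$ and $\omega>k(s-\frac12)$. Let $\chi$ be a smooth cut-off equal to one near the origin, and put $\psi(y)=\chi(y)-\chi(2y)$. Let $f$ be smooth, with all derivatives of order less than $\omega$ vanishing at the origin. By homogeneity,
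\[
\big|R[\psi(2^i\cdot)f]\big|=2^{-ij\sigma_j}\big|R[\psi f(2^{-i}\cdot)]\big|\le C\,2^{-i(\omega+j\sigma_j)}\|f\|_{C^\omega}.
\]
The same scaling shows that $R[\chi(2^i\cdot)f]\to0$, because each derivative of $\chi f(2^{-i}\cdot)$ is $O(2^{-i\omega})$, with a constant depending on $f$. Summing over $i\ge0$ gives $|R[\chi f]|\le C\|f\|_{C^\omega}$. A general $f$ is reduced to this case by subtracting its Taylor polynomial of degree $\omega-1$. This completes the induction.

\end{document}
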